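\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}

\title{A calculus of Smale flows on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete set of moves for nonsingular Smale flows on a closed oriented 3-manifold. There are two: inserting a horseshoe, and DA surgery on a closed orbit. Two flows can be brought to the same flow by these moves, without using inverses, exactly when they are homotopic. For horseshoe moves alone, the complete invariant is the link of attractors and repellers together with the homotopy class relative to that link.
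\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A nonsingular Morse-Smale flow on $S^3$ has finitely many closed orbits. Wada \cite{W} showed how to build every link they can form, by starting from Hopf links and applying a short list of operations. Smale flows, whose saddle sets may be chaotic, have had no such description. Franks \cite{Fr} determined their Lyapunov graphs, but a graph forgets how the basic sets lie in the manifold. Sullivan \cite{Su} classified the simple Smale flows with a Lorenz saddle set and found several ways of making new flows from old. He closed by pointing to the lack of a calculus of Smale flows comparable to Wada's. Since then B\'eguin and Bonatti \cite{BB} have given finite presentations of the flow around a saddle set, and the templates of Smale flows have been studied further in \cite{Yu,LZ}. These works do not give moves relating all Smale flows.

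Our purpose is to supply such a calculus, on every closed oriented 3-manifold. It has two moves, both going back to constructions of Smale. A {\em horseshoe move} folds a strip of orbits inside one flow box, so that the template gains a pair of bands. A {\em DA move} turns a saddle orbit into an attractor or a repeller. Call any flow obtained by these moves an {\em enlargement} of the original. We prove the following.
\begin{itemize}
\item Two Smale flows have a common enlargement by horseshoe moves alone if and only if, up to isotopy, they have the same link of attractors and repellers and are homotopic relative to it (Theorem~\ref{thm_main}). For simple flows on $S^3$ the complete invariants are the link and three integers (Corollary~\ref{cor_simple}).
\item Two Smale flows have a common enlargement if and only if they are homotopic (Theorem~\ref{thm_homotopy}).
\item If the directions of attractors are disregarded, as they are in \cite{W,Su}, any two Smale flows have a common enlargement. So the two moves and their inverses produce every Smale flow on $S^3$ from the one whose only closed orbits form a Hopf link (Theorem~\ref{thm_wada}).
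\end{itemize}
The model for these statements is the theorem of Giroux and Goodman \cite{GG} on plumbing of open books.

Our main tool is a way of drawing every Smale flow as a Heegaard diagram with marked crossings. Several of its ingredients are known. Shilnikov \cite{Sh} found that a saddle-node with homoclinic orbits unfolds into a chaotic saddle set, and Newhouse \cite{Ne} used the birth of equilibria to join structurally stable flows by arcs. That marked crossings determine a homotopy class of vector fields is familiar from \cite{Tu,OS,Le}. Alfieri and Tsang \cite{AT} relate such markings to closed orbits of pseudo-Anosov flows. Calculi for homotopy classes of vector fields, with no hyperbolic dynamics involved, are due to Kuperberg \cite{Ku} and to Benedetti and Petronio \cite{BP}. That every homotopy class contains some Smale flow follows from de Oliveira \cite{Ol}.

Sections \ref{sec1} and \ref{sec2} set up the topology and the dynamics, and Section \ref{sec3} connects them. The main theorem is proved in Section \ref{sec4}. DA moves are added in Section \ref{sec5}.

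\section{Marked diagrams}\label{sec1}

Throughout, $M$ is a closed connected oriented 3-manifold. Let $L=a\cup r$ be an oriented link in $M$, with $a$ and $r$ nonempty, and let $W$ be its exterior. Write $\bd_-W$ for the tori around $r$ and $\bd_+W$ for those around $a$.

A {\em Heegaard diagram} of $W$ consists of a closed surface $\Sigma$, splitting $W$ into compression bodies $C_-\supset\bd_-W$ and $C_+\supset\bd_+W$, and two transverse systems $\alpha$, $\beta$ of disjoint curves on $\Sigma$. The curves $\alpha_i$ bound disks that cut $C_-$ into $\bd_-W\times I$, and the $\beta_i$ do the same for $C_+$. Since $\chi(\bd_\pm W)=0$, both systems have the same number $n$ of curves.

\begin{defn}
A {\em marked diagram} is a Heegaard diagram with a chosen point $o_i\in\alpha_i\cap\beta_i$, called a {\em mark}, for each $i$. We ignore the numbering, and identify diagrams that differ by an isotopy of $W$.
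\end{defn}

Any diagram can be marked after an isotopy of $\alpha$. We use three operations on marked diagrams.
\begin{itemize}
\item A {\em finger move} pushes an arc of $\alpha$ across an arc of $\beta$, along a path that otherwise misses the curves. It creates two unmarked crossings.
\item A {\em slide} replaces $\alpha_i$ by its band sum with a parallel copy of $\alpha_j$, $j\ne i$. The band misses the marks and the rest of $\alpha$, and $\alpha_i$ keeps its mark. The same may be done with $\beta$.
\item A {\em stabilization} takes the connected sum, away from the curves, with the genus one diagram of $S^3$. The one new crossing is marked.
\end{itemize}
Write $D\approx D'$ if $D$ and $D'$ are related by slides and by isotopies of $\alpha$ or $\beta$ {\em rel marks}, that is, fixing the marks and the tangent planes there. The inverse of a slide is a slide up to such an isotopy. An $\alpha$-curve can be passed over the torus summand of a stabilization by sliding it twice over the new $\alpha$-curve, and likewise for $\beta$. Hence stabilization is well defined on $\approx$-classes. Write $D\sim D'$ if $D$ and $D'$ have repeated stabilizations related by $\approx$. This is an equivalence relation.

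\begin{lem}\label{lem_finger}
If $D$ and $D'$ differ by isotopies of $\alpha$ and $\beta$ rel marks, then some marked diagram can be obtained from each of them by finger moves.
\end{lem}

\begin{proof}
We may assume $\beta=\beta'$. A generic isotopy of $\alpha$ is a sequence of finger moves and their inverses. By induction it suffices to treat two diagrams obtained from a third by finger moves.

Choose finitely many disjoint arcs that miss the marks, start on $\alpha$, are otherwise disjoint from $\alpha$, and cross $\beta$ transversally. Pushing thin fingers of $\alpha$ along them will be called an {\em $\alpha$-move}. It is a composite of finger moves. Define $\beta$-moves symmetrically. Given an $\alpha$-move and a $\beta$-move on one diagram, put their arcs in general position and perform both. The result is obtained from the first outcome by a $\beta$-move and from the second by an $\alpha$-move.

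Up to isotopy of the diagram, one finger move is both an $\alpha$-move and a $\beta$-move. So regard one of the two given sequences as $\alpha$-moves and the other as $\beta$-moves, and fill in the grid they span one square at a time.
\end{proof}

We record two classical results. The first is the Reidemeister--Singer theorem; see \cite{Sc} and \cite[Appendix B]{Bo}.

\begin{prop}\label{prop_RS}
Any two Heegaard surfaces separating $\bd_-W$ from $\bd_+W$ become isotopic after stabilizations. Any two unmarked curve systems as above for one compression body are related by isotopies and slides.
\end{prop}

For the second, fix a nowhere zero section $\xi$ of an oriented 3-plane bundle over a compact connected oriented 3-manifold. Consider the nowhere zero sections that agree with $\xi$ on the boundary. A generic one is opposite to $\xi$ along a link $J$, and its derivative identifies the normal bundle of $J$ with $\xi^\perp$.

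\begin{prop}[Pontryagin \cite{Po}; see also {\cite[Chapter 4]{Ge}}]\label{prop_pont}
Homotopy classes of sections correspond in this way to cobordism classes of links with such an identification. The class $[J]\in H_1$ is the primary obstruction to a homotopy with $\xi$, and $\pm2[J]$ is dual to the difference of the relative Euler classes. If $[J]=0$, the section is homotopic to $\xi$ with an element of $\pi_3(S^2)=\mathbb Z$ inserted in a ball. If the manifold is closed and $\xi^\perp$ has Euler class zero, different elements give different classes.
\end{prop}

\section{Smale flows and saddle-nodes}\label{sec2}

A {\em Smale flow} on $M$ will be a smooth nonsingular flow whose chain-recurrent set is hyperbolic and one-dimensional, and whose stable and unstable manifolds meet transversally. We do not distinguish a flow from its vector field. The attractors and repellers are closed orbits, and they form an oriented link $L=a\cup r$. The flow is {\em simple} if it has one attractor, one repeller, and one further basic set, which is chaotic.

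Two Smale flows are {\em equivalent} if they are joined by a path of Smale flows. Flows with hyperbolic chain-recurrent set and transverse invariant manifolds are structurally stable \cite{Ro}. So equivalent flows are topologically equivalent, by a homeomorphism isotopic to the identity. We consider Smale flows up to equivalence. A {\em homotopy} is a path of nonsingular vector fields. It is {\em rel} an oriented link if all the fields are positively tangent to that link.

Fields on $W$ will always enter through $\bd_-W$ and leave through $\bd_+W$. We extend them to $M$ by making $a$ attracting and $r$ repelling. Homotopy classes on $W$ are then the same as homotopy classes rel $L$. Let $K(X)$ be the set of orbits of $X$ that stay in $W$ for all time. We use two standard facts \cite{BB,BBY}.
\begin{itemize}
\item If $X$ is a Smale flow with link $L$, then $K(X)$ is a hyperbolic set of saddle type, and its stable and unstable laminations are transversally totally disconnected.
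\item If $K(X)$ is hyperbolic of saddle type, then $X$ is structurally stable. Hence a path of such fields that contains one Smale flow consists of Smale flows.
\end{itemize}

Our local model for a singularity is
\[ Y_0=x^2\bd_x+y\,\bd_y-z\,\bd_z . \]
The unstable set of the origin is the half-plane $\{z=0,\ x\ge0\}$ and the stable set is $\{y=0,\ x\le0\}$. Their boundaries, the $y$-axis and the $z$-axis, will be called the unstable and stable {\em edges}, as will their continuations under the flow.

\begin{defn}
A {\em saddle-node field} is a field $Y$ on $W$ with finitely many zeros, each given coordinates in which $Y=Y_0$, such that every half-orbit leaves $W$ or tends to a zero, and only finitely many orbits run from a zero to a zero. These orbits are the {\em connections}. The field is {\em generic} if no connection lies on an edge and $W^u$ and $W^s$ are transverse along every connection. An {\em unfolding} of $Y$ is a field $Y+\eps Z$, where $\eps>0$ is small and $Z=\bd_x$ near the zeros.
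\end{defn}

The generic case of the next lemma is essentially Shilnikov's theorem \cite{Sh}. We need slightly more.

\begin{lem}\label{lem_unfold}
Let $Y$ be a saddle-node field. Suppose $W^u$ and $W^s$ are transverse along every connection, and no connection lies on an unstable edge. Then $K(Y+\eps Z)$ is hyperbolic for all small $\eps>0$. This holds uniformly for the fields $C^1$-close to $Y$ that equal $Y$ on a fixed neighborhood of the zeros.

If $Y$ is generic, the unfolding is a Smale flow. Its set $K$ is the suspended subshift of the graph whose vertices are the zeros and whose arrows are the connections.
\end{lem}

\begin{proof}
Surround each zero by a box $|x|,|y|,|z|\le\delta$. For small $\delta$, a connection meets the boxes only at its two ends. It leaves a box through the face $x=\delta$, and enters a box through $x=-\delta$ or along the $z$-axis. For small $\eps$, and for small perturbations of $Y$, the set $K$ lies as near as we please to the union of the zeros and connections. No orbit stays in a box, since $\dot x\ge\eps$ there. So $K$ is described by the return map to the faces $x=\delta$. This is a map along a connection, with derivative close to that for $Y$, followed by a passage through a box.

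A passage starting on $x=-\delta$ is $(y,z)\mapsto(e^\tau y,e^{-\tau}z)$, where $\tau\to\infty$ as $\eps\to0$. A passage starting on $z=\pm\delta$ has $x$ close to $0$, and is
\[ (y,x)\mapsto(e^{\tau}y,\ \pm\delta e^{-\tau}),\qquad \tau=\tau(x)=\int_x^\delta\frac{du}{u^2+\eps}. \]
Put $m=\max(|x|,\sqrt\eps)$. Integrating over $[x,x+m]$ gives $\tau\ge1/(5m)$. So $\tau$ is large and $1\le|\tau'|\le25\tau^2$. Since $|e^\tau y|\le\delta$, the derivative and its inverse have the forms
\[ \begin{pmatrix}e^\tau&O(\tau^2)\\0&d\end{pmatrix},\qquad
\begin{pmatrix}e^{-\tau}&O(1)\\0&1/d\end{pmatrix},\qquad d=O(\tau^2e^{-\tau}). \]

In both cases the passage takes any given closed cone missing the line $dy=0$ into a thin cone about $\bd_y$, with large expansion. Its inverse takes any given closed cone missing $\bd_y$ into a thin cone about $dy=0$, again with large expansion. Transversality says that the map along a connection does not take $\bd_y$ into the line $dy=0$. Therefore the return map preserves and expands a thin cone about $\bd_y$, and its inverse preserves and expands the complementary cone. So $K$ is hyperbolic.

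In the generic case only the first kind of passage occurs. Each connection then contributes one strip, which is stretched across the whole of the next face. This gives the subshift.
\end{proof}

By reversing time, we may instead allow connections on unstable edges and forbid them on stable ones.

\section{The flow of a diagram}\label{sec3}

Near a zero put $F=y^2-z^2-x$. Then $Y_0F=2(y^2+z^2)-x^2$, which is positive on $\{F=0\}$ near the origin, except at the origin itself.

\begin{defn}
A generic saddle-node field $Y$ is {\em adapted} to a marked diagram if its zeros are the marks, $\Sigma=\{F=0\}$ near each of them, $Y$ crosses $\Sigma$ transversally from $C_-$ to $C_+$ elsewhere, and
\[ \alpha_i=\Sigma\cap W^u(o_i),\qquad \beta_i=\Sigma\cap W^s(o_i). \]
\end{defn}

The connections from $o_i$ to $o_j$ are then the orbits through the unmarked points of $\alpha_i\cap\beta_j$.

\begin{lem}\label{lem_adapt}
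(a) Every generic saddle-node field is adapted to some marked diagram.

(b) Every marked diagram has an adapted field. Any two are joined by a path of generic saddle-node fields.
\end{lem}

\begin{proof}
(a) Take small boxes about the zeros. An orbit leaving a box at a point with $F\ge0$ has $|y|=\delta$ and $x\le\delta^2$ there. So it follows an unstable edge to $\bd_+W$ and meets no box again. Likewise an orbit entering at a point with $F\le0$ has come directly from $\bd_-W$.

Call a point {\em low} if it is in $\bd_-W$ or in a box with $F<0$, and {\em high} if it is in $\bd_+W$ or in a box with $F>0$. On each orbit the low points precede the high ones. Every orbit other than the zeros and edges has points of both kinds. A partition of unity on the space of these orbits gives a cross section lying between the two kinds, and it is forced to agree with $\{F=0\}$ near the zeros. Adding the zeros gives a closed surface $\Sigma$. The part of $W^u(o_i)$ below $\Sigma$ is a disk. Once these disks are cut out, all orbits below $\Sigma$ come from $\bd_-W$, so what remains is a product. The same holds above $\Sigma$.

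(b) Let $h$ be an odd function, concave for $x\ge0$, with $h(x)=x$ near $0$ and $h(1)=0$. The surface $y^2-z^2=h(x)$ is transverse to $Y_0$ except at the origin, because $2|h|>x^2h'$ for $x\ne0$. It meets the unstable and stable half-planes in two closed curves, which cross only at the origin and bound disks in those half-planes. Neighborhoods of the two disks are 2-handles carrying the field $Y_0$. Attach copies of them along $\alpha_i$ and $\beta_i$ to the two sides of $\Sigma$, and use a product flow elsewhere. This gives an adapted field.

Now let $Y$ and $Y'$ be adapted to $D$. After an isotopy preserving $D$, they have the same coordinates near the marks. From a point of $\Sigma$ near $\alpha$, follow $Y$ backward into a box and then follow $Y'$ forward to $\Sigma$. This defines a diffeomorphism between neighborhoods of $\alpha$ that preserves each $\alpha_i$ and is the identity near the marks. It extends to a diffeomorphism $g_-$ of $\Sigma$, isotopic to the identity through maps with the same two properties. Extending $g_-$ along orbits gives a diffeomorphism of $C_-$, the identity near the zeros, taking orbits of $Y$ to orbits of $Y'$. Construct $g_+$ from $\beta$ and $C_+$ in the same way.

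Thus, up to speed, $Y'$ is obtained from $Y$ by cutting along $\Sigma$ and regluing by $g_+^{-1}g_-$. Deforming $g_\pm$ to the identity deforms this field to $Y$, and the two curve systems stay transverse throughout. There is no ambiguity in identifying the reglued manifold with $W$, since a diffeomorphism of $C_\pm$ that is the identity on $\Sigma$ is isotopic to the identity rel $\Sigma$.
\end{proof}

The choices of $Z$ form a convex set. So by Lemmas \ref{lem_unfold} and \ref{lem_adapt}, the unfolding of a field adapted to $D$ is a Smale flow whose equivalence class depends only on $D$. We denote it by $\phi(D)$. Its homotopy class on $W$ also depends only on $D$.

\begin{prop}\label{prop_all}
Every Smale flow with link $L$ can be deformed on $W$, through Smale flows, to $\phi(D)$ for some marked diagram $D$.
\end{prop}

\begin{proof}
Let $X$ be the flow and $K=K(X)$. We first find a suitable Markov partition, and then put a saddle-node in each rectangle.

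{\bf Step 1.} Let $S$ be a finite union of disjoint transverse disks meeting every orbit of $K$, with $\bd S\cap K=\emptyset$. The return map $f$ is defined near $\Lambda=K\cap S$. Use a metric in which $f$ expands unstable vectors and contracts stable ones. Near a compact hyperbolic set of a smooth surface map there are locally invariant $C^1$ foliations extending the stable and unstable curves \cite[Appendix 1]{PT}, \cite{BC}. Call their leaves vertical and horizontal respectively. Since $K$ is the maximal invariant set, an orbit segment whose ends are very near $K$ stays near $K$.

Choose a neighborhood $U_0$ of $\Lambda$ made of small disjoint rectangles, whose vertical sides miss $W^s(K)$ and whose horizontal sides miss $W^u(K)$. Enlarge it slightly to sets $U_s$, $0\le s\le1$, with the same properties and with $U_s\subset\operatorname{int}U_{s'}$ for $s<s'$. For large $m$ consider
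\[ \{\,p : f^k(p)\in U_{|k|/m}\ \text{ for all } |k|\le m\,\}. \]
This is a very small neighborhood of $\Lambda$. It is locally an intersection of horizontal and vertical half-planes, so its components are rectangles. Let $R$ be the union of those that meet $\Lambda$.

Let $p$ be on a vertical side of $R$. Then some $f^k(p)$ is on a vertical side of $U_{|k|/m}$. Points of those sides escape in bounded time, so $k>0$. We claim the forward orbit of $p$ never returns to $R$. If it did, it would stay near $K$ in between, and would return at some $f^l(p)$. For $k\le l$ this puts $f^k(p)$ in $\operatorname{int}U_0$, and for $k>l$ it puts $f^k(p)$ in $U_{(k-l)/m}$. Both are impossible. In the same way, backward orbits of points on horizontal sides never return to $R$.

Give each rectangle nearly isometric product coordinates $(y,z)$, centered at $0$, with $y$ horizontal. The return map to $R$ preserves and expands the cone $|dz|\le|dy|$, and its inverse does the same for $|dy|\le|dz|$. All these conditions are open, so we may take the rectangles and coordinates smooth.

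{\bf Step 2.} Enlarge each rectangle by a thin margin, and take a short flow box over it with $X=\bd_x$. Orbits leaving through the left or right margin go directly to $\bd_+W$. Orbits entering through the top or bottom margin come directly from $\bd_-W$. In the boxes, consider the fields
\begin{equation}\label{plug}
A\,\bd_x+B\,(y\,\bd_y-z\,\bd_z),\qquad A,B\ge0 .
\end{equation}
Here $A=1$ and $B=0$ near the boundary, and over $R$ both functions depend only on $x$. Along orbits, $|y|$ does not decrease and $|z|$ does not increase.

Suppose $A>0$. An orbit that stays in $W$ cannot enter through the top or bottom margin, nor leave through the left or right one. So it remains over $R$ while in a box, and there the passage is $(y,z)\mapsto(\lambda y,z/\lambda)$ with $\lambda\ge1$. The cone conditions persist. These fields form a convex set containing $X$, so they are Smale flows equivalent to $X$.

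Now let $A$ vanish exactly on $\{0\}\times R$, with $A=x^2$ and $B=1$ over $R$ for small $|x|$. Call this field $Y$. Its zeros are the centers of the boxes. An orbit entering over $R$ tends to the center if $y=0$, and otherwise leaves through the left or right margin. The edges also pass through the margins. So the connections correspond to the points of $\{z=0\}\subset R$ whose first return lies in $\{y=0\}$. By the cone conditions they are transverse and finite in number. Thus $Y$ is a generic saddle-node field, and it has an unfolding of the form (\ref{plug}) with $A>0$. Apply Lemma~\ref{lem_adapt}(a).
\end{proof}

\begin{defn}
If $D'$ is obtained from $D$ by a finger move, we say $\phi(D')$ is obtained from $\phi(D)$ by a {\em horseshoe move}. We write $X\le X'$ if $X'$ is obtained from $X$ by finitely many horseshoe moves.
\end{defn}

The move changes the adapted field only in a flow box over the path of the finger. It is a homotopy on $W$, and it leaves the old saddle set untouched. If the finger takes $\alpha_i$ across $\beta_j$, the graph gains two arrows from $o_i$ to $o_j$. So the template gains two parallel bands, differing by a half twist. For the pair of curves just added by a stabilization, the move creates a suspended Smale horseshoe.

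\begin{lem}\label{lem_slide}
Stabilization does not change $\phi(D)$. If $D\sim D'$, then $\phi(D)$ and $\phi(D')$ are homotopic on $W$, and $\phi(D)\le\phi(D'')$ for some $D''$ obtained from $D'$ by stabilizations and finger moves.
\end{lem}

\begin{proof}
All the deformations below take place on $W$. Let $Y$ be adapted to $D$.

{\bf Stabilizations.} Take a small flow box crossing $\Sigma$ away from $\alpha\cup\beta$, and insert in it the field (\ref{plug}) with one zero. All orbits through the box ran from $\bd_-W$ to $\bd_+W$. So no connection is created, and the set $K$ of the unfolding is unaffected as the insertion is turned on. The construction of Lemma~\ref{lem_adapt}(a) changes $\Sigma$ only inside the box. It adds two curves that meet only at the new mark, so it is a stabilization.

{\bf Slides next to a mark.} Suppose $u\in\alpha_i\cap\beta_j$, with $i\ne j$, is joined to $o_j$ by an arc of $\beta_j$ containing no other crossing. We claim that $\phi(D)=\phi(E)$ for a diagram $E$ that is isotopic rel marks to the slide of $\alpha_i$ over $\alpha_j$ along this arc.

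Push the arc backward along the flow into $C_-$. Its closure is an arc $V$ running from the connection through $u$ to a point $e$ on a stable edge of $o_j$. Thicken $V$ to a thin transverse disk $S$, lying near $e$ in a plane $z=\mathrm{const}$. There $V=\{y=0,\ x\le0\}$. The only unstable manifold meeting $S$ is $W^u(o_i)$, in one arc across $V$. Other pieces of stable manifolds accumulate on $V$ only at $e$, from the side $x>0$.

Alter $Y$ in a flow box just upstream of $S$, so as to drag this arc along $V$ until its tip is a segment of the line $x=0$. No connection is gained or lost. The one through $u$ stays transverse, and ends on the stable edge. So Lemma~\ref{lem_unfold} applies along the whole path. By its uniformity we may push the tip on to $x=c$ for small $c>0$, and the unfoldings remain equivalent. For almost every such $c$ the field is generic again, and is adapted to a diagram on $\Sigma$ in which only $\alpha_i$ has changed. A small circle about $e$ in $S$ flows to a parallel copy of $\alpha_j$. Hence the new $\alpha_i$ is the required band sum, and the claim follows.

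{\bf Arbitrary slides.} Consider a slide of $\alpha_i$ over $\alpha_j$ along any arc. Push a finger of $\alpha_i$ along that arc, then alongside $\alpha_j$, and finally across $\beta_j$ right next to $o_j$. This is a sequence of finger moves. Now apply the claim at the new crossing nearest $o_j$. The end of a band can be moved freely along $\alpha_j$, so the outcome is isotopic rel marks to the given slide. Slides of $\beta$ are handled by reversing time.

Now let $D\sim D'$. After stabilizing we may assume $D\approx D'$. Follow the given chain of slides and isotopies, omitting the isotopies and replacing each slide by the process just described. We reach a diagram $E$, isotopic to $D'$ rel marks, with $\phi(D)\le\phi(E)$. Lemma~\ref{lem_finger}, applied to $E$ and $D'$, gives $D''$.
\end{proof}

\section{Horseshoe moves}\label{sec4}

\begin{thm}\label{thm_main}
Let $X$ and $X'$ be Smale flows on $M$. There is a Smale flow $X''$ with $X\le X''$ and $X'\le X''$ if and only if, after an isotopy of $M$, the two flows have the same oriented attractors $a$ and repellers $r$ and are homotopic rel $a\cup r$. One can choose $X''$ to have a single saddle basic set, which is chaotic. Every oriented link $a\cup r$ with $a$ and $r$ nonempty, and every homotopy class rel $a\cup r$, occurs.
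\end{thm}

The main point is to show that diagrams with homotopic flows are related by $\sim$. We do this by comparing two actions of a braid group.

Fix a marked diagram $D=(\Sigma,\alpha,\beta)$ with $n\ge2$. Let $G$ be the fundamental group of the space of unordered sets of $n$ points of $\Sigma$, each carrying a tangent line. The base point is the set of marks, with the lines tangent to $\alpha$. An element $g\in G$ extends to an isotopy of $\Sigma$. We denote the final map also by $g$, and take it to be $(y,z)\mapsto\pm(y,z)$ in the coordinates at the marks. Then
\[ gD=(\Sigma,g\alpha,\beta) \]
is a marked diagram, well defined up to isotopy of $\alpha$ rel marks.

Let $t_i\in G$ be the counterclockwise half turn of the line at $o_i$. For a braid $g$ supported in a disk, let $w(g)$ be its signed number of crossings plus the total number of half turns of its lines. Counterclockwise counts as positive in both. Let $N$ be the subgroup generated by the braids with $w=0$ supported in disks that contain exactly two marks. It is normal in $G$. (The quotient $G/N$ is closely related to the Heisenberg quotients of surface braid groups in \cite{BPS}.)

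\begin{lem}\label{lem_pants}
If $\nu\in N$ and $g\in G$, then $\nu gD\sim gD$.
\end{lem}

\begin{proof}
We may rename $gD$ as $D$, and assume that $\nu$ is supported in a disk $\Delta$ containing just $o_1$ and $o_2$, with $w(\nu)=0$. Let $H$ be the group of braids that preserve $\alpha$ up to slides and isotopy rel marks. It does not change when we slide $\alpha$. If a sequence of slides and isotopies returns $\alpha$ to itself while moving the marks, then the braid traced by the marks lies in $H$.

{\bf Case 1.} Suppose $\Delta$ is a thin neighborhood of an arc $c$ from $o_1$ to $o_2$ that meets $\alpha$ only at its ends. Then $\alpha_1$, $\alpha_2$ and their band sum along $c$ are the cuffs of a pair of pants. Cut it into two right-angled hexagons by three seams, one of which is $c$.

When two cuffs are occupied by curves, a slide and an isotopy will move either curve to the vacant cuff. Its mark can be made to travel along the seam joining the old cuff to the new, with its line perpendicular to that seam. Move $\alpha_1$ to the third cuff, then $\alpha_2$ to the first, then $\alpha_1$ to the second. Between these steps move the marks along the cuffs, keeping them on the boundary of one hexagon. The system $\alpha$ has returned to itself. One mark has run along $c$, and the other along the remaining five sides.

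Choose the hexagon so that this motion is counterclockwise. The braid then has one positive crossing. The six corners account for $3\pi$ of the total turning $2\pi$ of the boundary, so the sides turn through $-\pi$. Drawing $c$ straight, we see that the line of the second mark does not turn, while that of the first turns through $-\pi$. Thus this braid has $w=0$.

Exchanging the roles of the two curves, and of the two hexagons, gives the same crossing with the half turn on the other mark. The quotient of these two elements of $H$ is $(t_1t_2^{-1})^{\pm1}$. Together they generate all braids in $\Delta$ with $w=0$. So $\nu\in H$.

{\bf Case 2.} In general, stabilize just outside $\Delta$, adding a punctured torus $T$ with curves $\alpha_0,\beta_0$ and mark $o_0$. Extend $\Delta$ by a tongue to a disk $\Delta'$ containing $o_0$. In $\Delta'$ choose arcs $c_1$ and $c_2$ from $o_0$ to $o_1$ and $o_2$. They can be taken to meet each other and $\alpha_0$ only at $o_0$, and to cross $\bd T$ once.

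Any $\alpha$-curve crossing $c_1$ can be pushed along $c_1$ and passed over $T$ by two slides. After doing this for all crossings, nearest first, Case 1 applies to $c_1$. So the group $H$ of the stabilized diagram contains the braids with $w=0$ supported near $c_1$. The same holds for $c_2$. These braids include $t_0t_1^{-1}$, $t_0t_2^{-1}$ and lifts of both generators of the three-strand braid group. They therefore generate all braids in $\Delta'$ with $w=0$, and $\nu$ is one of those.
\end{proof}

Next we let $G$ act on vector fields. Let $\xi$ be the unfolding of a field adapted to $D$, and let $s$ be its restriction to $\Sigma$. After a homotopy, $s$ is the upward normal outside small disks about the marks. It points straight down only at the marks, and near each its tangential part is $(y,-z)$. Thus $s$ is determined by the marks and their lines. Moving these gives a homomorphism
\[ \kappa:G\to\pi_1(\Gamma,s), \]
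where $\Gamma$ is the space of nowhere zero sections of $TW|_\Sigma$. Loops, like maps, are composed from right to left.

Extend the isotopy that defines $g$ over a collar of $\Sigma$ in $C_-$. It carries $\xi|_{C_-}$ along a path of fields, whose restriction to $\Sigma$ is $\kappa(g)$. The last field of this path, together with $\xi|_{C_+}$, represents the homotopy class of $\phi(gD)$.

\begin{lem}\label{lem_kernel}
The kernel of $\kappa$ is $N$.
\end{lem}

\begin{proof}
View $\kappa(g)$ as a section over $\Sigma\times S^1$. It points straight down along the closed braid of $g$. Turning a line through an angle $\theta$ turns the field $(y,-z)$, and hence the Pontryagin framing, through $2\theta$. So if $g$ is supported in a disk, the framed closed braid has self-linking number $w(g)$. Therefore $\kappa(g)=\zeta^{w(g)}$, where $\zeta$ is the constant loop with a generator of $\pi_3(S^2)$ inserted. In particular $N\subset\ker\kappa$.

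Modulo $N$, the $t_i$ all become one central element $t$, and each elementary exchange of two marks becomes a power of $t$. Killing the $t_i$ and the exchanges in $G$ leaves $\pi_1(\mathrm{Sym}^n\Sigma)=H_1(\Sigma)$.

Suppose $\kappa(g)=1$. The closed braid is then homologous to the trivial one, so $g$ has trivial image in $H_1(\Sigma)$. Thus $g\equiv t^k$ modulo $N$ for some $k$, and $\zeta^k=1$. Now $s^\perp$ has Euler class zero, because it extends over $C_-$ and $\bd_-W$ consists of tori. By Proposition~\ref{prop_pont}, $\zeta$ has infinite order. So $k=0$.
\end{proof}

\begin{prop}\label{prop_key}
If $\phi(D)$ and $\phi(D')$ are homotopic on $W$, then $D\sim D'$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_RS} we may assume that the diagrams have the same surface and $n\ge2$. Convert $\alpha'$ into $\alpha$ by slides and isotopies, letting each curve carry its mark, and then move the marks along the curves to the $o_i$. Undoing the motion of the marks by an isotopy of $\Sigma$, we see that $\alpha'$ is related, by slides and isotopies rel marks, to the image of $\alpha$ under a map isotopic to the identity. The same holds for $\beta'$ and $\beta$. Apply the inverse of the second map to the whole diagram. This shows $D'\approx gD$ for some $g\in G$. By Lemma~\ref{lem_slide}, $\phi(gD)$ is homotopic to $\phi(D)$.

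On $C_+$ such a homotopy is a loop of fields. Let $\ell_+$ be its restriction to $\Sigma$. On $C_-$ it is a path with the same ends as the path described before Lemma~\ref{lem_kernel}. Hence
\[ \kappa(g)=\ell_+\ell_- , \]
where $\ell_\pm$ extends to a loop of nonsingular fields on $C_\pm$.

We claim that $\ell_-=\kappa(g_-)$ for some $g_-$ with $g_-\alpha=\alpha$. The body $C_-$ deformation retracts to $\bd_-W$ together with the cores of $n$ one-handles. The inward fields along $\bd_-W$ form a contractible space. So a loop of fields on $C_-$ is determined up to homotopy by $n$ integers, the degrees of the spheres swept out along the cores.

Take the $i$-th handle to be a thin neighborhood of the disk bounded by $\alpha_i$. In the model of Lemma~\ref{lem_adapt}(b), the field points into the handle along both end disks. After a homotopy it is therefore rotationally symmetric on them. Rotating the field on the handle through a full turn then gives a loop. Along the core the field traces a path between the two poles of $S^2$, so this loop has degree $\pm1$ there. It has degree $0$ on the other cores. Its restriction to $\Sigma$ is $\kappa$ of the braid that carries $o_i$ once around $\alpha_i$. That braid preserves $\alpha$, and the claim follows.

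Likewise $\ell_+=\kappa(g_+)$ with $g_+\beta=\beta$. By Lemma~\ref{lem_kernel}, $g=\nu g_+g_-$ with $\nu\in N$. By Lemma~\ref{lem_pants},
\[ gD\sim g_+g_-D=(\Sigma,g_+\alpha,\beta). \]
Applying $g_+^{-1}$, which extends to an isotopy of $W$, turns the last diagram into $D$.
\end{proof}

We prove the existence statement in a form that will also serve in the next section. A {\em loop} of an adapted field is a zero together with a connection from that zero to itself, normalized as follows. The connection runs along the $x$-axis at both ends, and the map along it from the face $x=\delta$ to the face $x=-\delta$ is $(y,z)\mapsto\pm(y,z)$ near the axis. If $Z$ is a cut-off multiple of $\bd_x$, a loop is a closed orbit of the unfolding.

\begin{lem}\label{lem_realize}
Let $L'$ be an oriented link in the interior of $W$, possibly empty. Let $\eta$ be a nonsingular field on $W$ positively tangent to $L'$. Some marked diagram has an adapted field for which the components of $L'$ are loops, and whose unfolding is homotopic to $\eta$ rel $L'$.
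\end{lem}

\begin{proof}
Project $L'$ to a Heegaard surface and remove the crossings by stabilizing, so that $L'\subset\Sigma$. Mark the diagram away from $L'$. Beside each component stabilize again, and bring the component through the new mark $o_i$. Push a finger of $\alpha_i$ forward along the component until it crosses $\beta_i$, carrying along any other $\alpha$-curves it meets. Either new point of $\alpha_i\cap\beta_i$ gives a connection from $o_i$ to itself. This connection follows the finger, so it closes up to a curve isotopic to the component. Regluing along $\Sigma$, as in Lemma~\ref{lem_adapt}, normalizes it to a loop. After an isotopy of $W$ these loops are $L'$.

It remains to correct the homotopy class. Stabilize to get a spare mark, and let $g$ move that mark around a closed path in $\Sigma-L'$. Replacing $D$ by $gD$ inserts $\kappa(g)$ in a collar of $\Sigma$ and does not disturb $L'$. The primary obstruction between the old and new fields is, up to sign, the class of the path in $H_1(W-L')$. Every class occurs, since a generic closed curve can be pushed along orbits into $\Sigma-L'$. A half turn of the line at the spare mark inserts a generator of $\pi_3(S^2)$. By Proposition~\ref{prop_pont} these changes reach every homotopy class rel $L'$.
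\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
A horseshoe move is a homotopy rel $a\cup r$, and an equivalence moves $a\cup r$ by an isotopy. So the condition is necessary.

Conversely, write $X=\phi(D)$ and $X'=\phi(D')$ by Proposition~\ref{prop_all}. Proposition~\ref{prop_key} gives $D\sim D'$. Lemma~\ref{lem_slide} then gives a diagram $D''$ with $X\le\phi(D'')$ and $X'\le\phi(D'')$.

We may assume $D''$ has at least one mark. An isotopy rel marks makes every $\alpha_i$ meet every $\beta_j$ in at least two unmarked points. By Lemma~\ref{lem_finger}, finger moves on $D''$ achieve the same. The subshift is then irreducible and infinite, so $K$ is one chaotic basic set. The last assertion is Lemma~\ref{lem_realize} with $L'$ empty.
\end{proof}

On $S^3$ the plane field $X^\perp$ has a nowhere zero section, unique up to homotopy. Pushing a closed orbit $k$ off itself along this section defines its {\em self-linking number} $sl(k)$. The homotopy class of $X$ on $S^3$ is given by its Hopf invariant.

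\begin{cor}\label{cor_simple}
Two simple Smale flows on $S^3$ can be brought to the same simple Smale flow by horseshoe moves if and only if their oriented links $(a,r)$ are isotopic and they have the same $sl(a)$, $sl(r)$ and Hopf invariant. The only restriction on these data is that the self-linking numbers are odd.
\end{cor}

\begin{proof}
Here $H_1(W)=\mathbb Z^2$ is dual to the group spanned by Seifert surfaces of $a$ and $r$. The relative Euler class of $X^\perp$ takes the values $-sl(a)$ and $-sl(r)$ on them. These are congruent modulo 2 to the Euler characteristics of the surfaces, so they are odd. By Proposition~\ref{prop_pont}, all odd values occur and they determine the primary obstruction. What remains is an element of $\pi_3(S^2)$, which is measured by the Hopf invariant. Apply Theorem~\ref{thm_main}.
\end{proof}

\section{Changing the attractors and repellers}\label{sec5}

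Let $\gamma$ be a saddle orbit whose return map on a transverse disk is $\pm(\lambda y,z/\lambda)$, with $\lambda>1$. Choose an odd diffeomorphism $\psi$ of the line, equal to $\lambda y$ outside a small interval, and a number $y_0>0$, such that
\[ \psi'(0)<1,\qquad \psi(y)<y \text{ on }(0,y_0),\qquad \psi(y_0)=y_0,\qquad \psi'>1\text{ on }[y_0,\infty). \]
An attracting {\em DA move} alters the flow in a thin flow box along $\gamma$, so that the return map becomes $\pm(\psi(y),z/\lambda)$ for small $|z|$. This makes $\gamma$ an attractor. A repelling DA move is the same operation on the reversed flow. Both are homotopies rel $\gamma$.

This is Smale's ``derived from Anosov'' construction. On a template it is the surgery along an orbit described in \cite{GHS} and recalled in \cite{Su}. We allow the move only when the result is a Smale flow. An {\em enlargement} of $X$ is a flow obtained from $X$ by finitely many horseshoe and DA moves.

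\begin{lem}\label{lem_new}
Let $X$ be a Smale flow with link $L$. Let $L'$ be a disjoint oriented link, with each component labeled as an attractor or a repeller. Let $\eta$ be a nonsingular field positively tangent to $L\cup L'$ and homotopic to $X$ rel $L$. Then $X$ has an enlargement whose link is $L\cup L'$, with the given labels, and which is homotopic to $\eta$ rel $L\cup L'$.
\end{lem}

\begin{proof}
Write $X=\phi(D)$, and let $E$ be the diagram given by Lemma~\ref{lem_realize}. By Proposition~\ref{prop_key}, $D\sim E$. By Lemma~\ref{lem_slide}, $X\le\phi(E')$, where $E'$ comes from $E$ by stabilizations and finger moves. These can be carried out in flow boxes missing the loops. So the components of $L'$ are still loops for $E'$, and the unfolding is still homotopic to $\eta$ rel $L\cup L'$.

Near each loop, the return map of Lemma~\ref{lem_unfold} is $\pm(\lambda y,z/\lambda)$ with $\lambda=e^\tau$. Perform the DA move called for by the label, changing the map along the connection. We must check that the result is a Smale flow. Take the interval in the definition of $\psi$ very small. The change is then $C^0$-small, so the invariant set stays close to the zeros and connections. In particular it avoids the region where the change is cut off.

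For an attracting move, the strip $|y|<y_0$ lies in the basin of the new attractor. Outside this strip the altered branch of the return map is diagonal, expands $y$ and contracts $z$. So the cone conditions of Lemma~\ref{lem_unfold} still hold, and one strip of the subshift has simply been cut in two. A repelling move is treated in the same way, using the inverse map. Different loops involve different branches, so the moves can be made one after another, with a Smale flow at each stage.
\end{proof}

\begin{thm}\label{thm_homotopy}
Two Smale flows on $M$ have a common enlargement if and only if they are homotopic.
\end{thm}

\begin{proof}
Both moves are homotopies, which gives one direction. Conversely, let $X_t$ be a homotopy between Smale flows $X_0$ and $X_1$. After an isotopy their links $L_0$ and $L_1$ are disjoint. Choose a function $\mu:M\to[0,1]$ equal to $0$ near $L_0$ and to $1$ near $L_1$, and put $\eta(p)=X_{\mu(p)}(p)$. Then $\eta$ is homotopic to $X_0$ rel $L_0$, and to $X_1$ rel $L_1$.

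By Lemma~\ref{lem_new}, each of $X_0$ and $X_1$ has an enlargement with link $L_0\cup L_1$ that is homotopic to $\eta$ rel this link. Theorem~\ref{thm_main} applies to these two enlargements.
\end{proof}

Near an attractor, a flow is equivalent to $\bd_\theta-\rho\,\bd_\rho$ in cylindrical coordinates. To {\em reverse} the attractor, multiply $\bd_\theta$ by a function of $\rho$ that is $-1$ near the core and $1$ outside a thin tube. This gives a Smale flow and changes nothing outside the tube.

\begin{thm}\label{thm_wada}
If flows that differ by reversing attractors are identified, then any two Smale flows on $M$ have a common enlargement. In particular, up to such reversals, every Smale flow on $S^3$ is obtained from the flow with just two closed orbits by horseshoe moves and DA moves, followed by inverses of these moves.
\end{thm}

\begin{proof}
Let the flows be $X$ and $X'$, and let $L$ be the link of $X$. We adapt the usual argument for Lutz twists \cite[Chapter 4]{Ge}. By Proposition~\ref{prop_pont}, the class of $X'$ is described relative to $X$ by a link $J$, disjoint from $L$, with an identification of its normal bundle with $X^\perp$. Homotope $X$ near $J$ to a field $\eta$ tangent to $J$, choosing directions so that the identification preserves orientation. It becomes an automorphism of the normal bundle of $J$, which has a winding number on each component.

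Changing the homotopy along a component by a generator of $\pi_2(S^2)$ changes that winding number by 2. If a winding number is odd, give the identification one more twist, and compensate by adding to $J$ a small unknot with framing $\pm1$. The winding number on this unknot is even, since for framing $0$ it would be odd. So we can make all the winding numbers zero.

Reversing attractors along $J$ produces a field that is opposite to the old one exactly on $J$, with winding numbers zero. So if we make $J$ attracting for $\eta$ and then reverse it, we obtain the class of $X'$. By Lemma~\ref{lem_new}, $X$ has an enlargement with attractors along $J$ that is homotopic to $\eta$ rel $J$. Reverse these attractors and apply Theorem~\ref{thm_homotopy}.
\end{proof}

\begin{rem}[Concluding remarks]
Transitive Anosov flows also fall under the calculus, since two DA surgeries turn such a flow into a simple Smale flow \cite{BBY}. The inverse moves in Theorem~\ref{thm_wada} cannot be avoided, because every enlargement of the two-orbit flow keeps a Hopf link among its attractors and repellers. We have not bounded the number of moves needed, nor described the flows that are not enlargements of any other.
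\end{rem}

\end{document}
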